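# A short classification of anomaly-free hyperspherical spaces for simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the anomaly-free hyperspherical spaces of reductive groups with simple derived Lie algebra. The proof rests on one numerical invariant that is preserved by Luna slices. It treats every root system and uses no computer. We recover the quadruples listed by Tang, Wan and Zhang, and find ten that are missing from their tables.

## 1. Introduction

Let $G$ be a connected complex reductive group with $[\mathfrak g,\mathfrak g]$ simple. A *BZSV quadruple* $\Delta=(G,H,\iota,S)$ consists of a homomorphism $\iota:\mathrm{SL}_2\to G$, a connected reductive subgroup $H$ of its centralizer $G_\iota$, and a symplectic $H$-module $S$.

The map $\iota$ gives a nilpotent element $e$, a grading $\mathfrak g=\bigoplus\mathfrak g_i$, and a Levi subgroup $L$ with $\mathfrak l=\mathfrak g_0$. Put $V=\mathfrak g_1\oplus S$, a symplectic $H$-module. Ben-Zvi, Sakellaridis and Venkatesh attach to $\Delta$ a Hamiltonian variety $M$, and show that every hyperspherical variety arises in this way [BSV, §3]. As a $G$-variety,
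$$M\cong G\times^H W,\qquad W=S\oplus\mathfrak g^e/\mathfrak h\cong\mathfrak l/\mathfrak h\oplus V.$$

**Definition 1.1.** The quadruple $\Delta$ is *coisotropic* if $\mathbb C(M)^G$ is Poisson commutative. It is *hyperspherical* if moreover the generic stabilizer is connected. It is *anomaly-free* if the sum of the weights of $V$, one from each pair $\pm\chi$, is congruent modulo 2 to a character of $H$ [BSV, §5.1].

As in [TWZ], we classify up to isogeny and central tori. Let $K=[H,H]$. The *type* of $\Delta$ consists of $[\mathfrak g,\mathfrak g]$, $\iota$, $\mathfrak k$ and the $\mathfrak k$-module $S$ with trivial summands discarded, all up to automorphisms of $[\mathfrak g,\mathfrak g]$. Allowing $H$ to be disconnected gives no new types, since one can pass to $H^\circ$.

**Theorem 1.2.** *The types of anomaly-free hyperspherical quadruples are exactly those in Tables 4–7.*

This classification is the main result of Tang, Wan and Zhang [TWZ], but their list is incomplete. Up to misprints, all their entries occur here. The following ten triples $(K,\iota,S)$ are absent from their tables. We write $T(U)=U\oplus U^*$, and $\Sigma_n$ for a spin or half-spin module of $\mathrm{Spin}_n$.

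- $G_2$: $(\mathrm{SL}_3,0,T(\mathbb C^3))$.
- $D_6$: $(\mathrm{SL}_2\times\mathrm{Spin}_8,(2^2,1^8),\mathbb C^2\otimes\Sigma_8)$.
- $E_7$: $(\mathrm{Spin}_{12},A_1,S)$ with $S=\Sigma_{12}^-$ or $T(\mathbb C^{12})$; $(\mathrm{Spin}_{11},A_1,0)$; $(\mathrm{Spin}_9\times\mathrm{SL}_2,2A_1,0)$; and $(\mathrm{Spin}_7\times\mathrm{SL}_2,A_3,S)$ with $S=0$ or $T(\mathbb C^2)$.
- $E_8$: $(\mathrm{Spin}_{13},2A_1,0)$ and $(\mathrm{Spin}_{11},A_3,0)$.

The dual quadruples proposed in [TWZ] are conjectural, and we make no claim about them.

The argument of [TWZ] uses the spherical subgroups of all reductive groups, the full Knop–Losev classification of coisotropic modules, and a GAP computation. It is written out for types $A$, $B_2$, $G_2$ and $E_8$. We need only Krämer's list for simple groups, the list of *indecomposable* coisotropic modules, and the standard tables of nilpotent orbits. Passing to Levi subgroups reduces the possible orbits to a few small partitions. A size test and a centralizer test then settle almost every choice of $H$ and $S$.

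Several ideas come from earlier work.

- Proposition 2.1 is a form of Losev's dimension criterion [Lo, Proposition 1], and Corollary 2.2 is the criterion of [BSV, §3.6]. We prove both.
- Finkelberg and Ukraintsev [FU] used the dimension bound to classify coisotropic equivariant slices. Gan and Wang [GW] restricted the possible orbits for orthogonal and symplectic groups.
- The weight algorithm is Knop's [K2, K3].
- Our treatment of central tori follows Knop and Van Steirteghem [KVS]. Their classification covers the spherical variety underlying the $G_2$ example above.

### 1.1. Organization of the paper

Section 2 sets up the method and illustrates it on $G_2$. Sections 3, 4 and 5 treat type $A$, the other classical types and the other exceptional types. Section 6 contains the tables.

## 2. The strategy

### 2.1. A numerical criterion

Let $J$ be reductive and $U$ a self-dual $J$-module. Let $\Gamma=\Gamma(J,U)$ be the stabilizer of a general closed orbit, and set
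$$\nu(J,U)=\dim U/\!\!/J+\operatorname{rk}\Gamma.$$
By Luna's slice theorem [L1], neither $\Gamma$ nor $\nu$ changes when we pass to the slice representation at a closed orbit. At a general closed orbit, the slice is the sum of a trivial module and a module $R$ with $\mathbb C[R]^\Gamma=\mathbb C$.

A rational $J^\circ$-invariant is a ratio of two semi-invariants of equal weight, and self-duality supplies a semi-invariant of the opposite weight. Hence $\mathbb C(U)^J=\operatorname{Frac}\mathbb C[U]^J$. In particular $\dim U/\!\!/J\ge\dim U-\dim J$, and $\Gamma$ has a dense orbit in $R$. So the generic stabilizer meets every component of $\Gamma$, and it equals $\Gamma$ if $R=0$.

**Proposition 2.1.** *Let $G$ be any connected reductive group, and $M=G\times^HW$ a Hamiltonian variety with $W$ self-dual. Then $\nu(H,W)\ge\operatorname{rk}G$, with equality if and only if $M$ is coisotropic.*

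*Proof.* By the above, $M$ is coisotropic exactly when the bracket on $M/\!\!/G=W/\!\!/H$ vanishes. Let $Y$ be the set of points with closed orbit and stabilizer $\Gamma$. It is open in $M^\Gamma$, hence symplectic. The group $N=N_G(\Gamma)/\Gamma$ acts freely on $Y$, and $Y/N$ is open in $M/\!\!/G$. Hamiltonian vector fields of invariants are tangent to $Y$, so the two brackets agree.

The moment map of a free action is a submersion. The general symplectic leaf of $Y/N$ therefore has codimension $\operatorname{rk}N$. Thus $\dim W/\!\!/H\ge\operatorname{rk}N$, with equality exactly when the bracket vanishes.

It remains to compute $\operatorname{rk}N$. Put $\gamma=\operatorname{Lie}\Gamma$. Choose $x\in Y$ whose moment $\xi\in\mathfrak g^\Gamma$ has regular semisimple image in $\mathfrak n=\mathfrak g^\Gamma/\gamma^\Gamma$. Then $\xi$ is semisimple; let $\mathfrak m$ be its centralizer. The $\Gamma$-module $\mathfrak m/\gamma\cong\mathfrak gx\cap(\mathfrak gx)^\perp$ is orthogonal, and its dual occurs in the slice at $x$. Since $R$ has no quadratic invariant, $\Gamma$ acts trivially on $\mathfrak m/\gamma$. So $\gamma$ is an ideal of $\mathfrak m$, and $\mathfrak m/\gamma$ is the centralizer of $\xi$ in $\mathfrak n$, a Cartan subalgebra. Hence $\operatorname{rk}G=\operatorname{rk}\Gamma+\operatorname{rk}N$. ∎

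Let $H'$ be the generic stabilizer of $H$ on $\mathfrak l/\mathfrak h$.

**Corollary 2.2.** *The quadruple $\Delta$ is coisotropic if and only if $L/H$ is spherical and $V$ is coisotropic for $H'^\circ$. Moreover $\Gamma(H,W)=\Gamma(H',V)$.*

*Proof.* An orthogonal module has $R=0$. The slice at a general point of $\mathfrak l/\mathfrak h$ therefore gives
$$\nu(H,W)=\nu(H,\mathfrak l/\mathfrak h)+\big(\nu(H',V)-\operatorname{rk}H'\big).$$
Apply Proposition 2.1 to $V$ and to $T^*(L/H)$. The latter is coisotropic exactly when $L/H$ is spherical [K1]. ∎

It follows that coisotropy survives deleting symplectic summands of $S$. When $S=0$, it also survives enlarging $H$ inside $G_\iota$, because this enlarges $H'$.

**Lemma 2.3.** *If $\Delta$ is coisotropic and $T_1\subset H$ is a torus, then $(Z_G(T_1),Z_H(T_1),\iota,S^{T_1})$ is coisotropic.*

*Proof.* The variety $Z_G(T_1)\times^{Z_H(T_1)}W^{T_1}$ is a component of $M^{T_1}$. Restriction of invariants to it preserves brackets, and is finite by [L2]. A Poisson domain that is algebraic over a Poisson commutative subalgebra is Poisson commutative. Now apply Proposition 2.1. ∎

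### 2.2. Central tori

Let $\Delta$ be hyperspherical. Choose maximal tori $C$ and $A$ in the centralizers of $K$ in $G_\iota$ and in $\mathrm{Sp}(S)$, containing the images of $Z(H)^\circ$. Then $C\times A$ acts on $M$, with $C$ acting from the right. This makes $M$ the space of $(G\times C\times A,H\times C\times A,\iota,S)$, which is still coisotropic.

The moment map of $C\times A$ is $G$-invariant, so it Poisson commutes with all $G$-invariants. Hence $C\times A$ acts trivially on $M/\!\!/G$. The new $\Gamma$ is thus an extension of $C\times A$ by the old one, and it is still connected.

We may therefore assume that $\Delta$ is *saturated* in this way. Up to isogeny and a central subgroup acting trivially, $H=\bar H\times A$, where $\bar H$ is the image of $H$ in the adjoint group. The module $S$ is a sum of distinct irreducible symplectic $K$-modules and of modules $T(U)$ with $U$ irreducible. Each $T(U)$ has its own scalar $s$, a character of $A$. If $U$ is trivial, we delete it together with its scalar.

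Write $b(J)$ for the dimension of a Borel subgroup of $J$, and put
$$d=\tfrac12(\dim\mathfrak g^e-\operatorname{rk}G),\qquad \operatorname{cost}(S)=\tfrac12\dim S-\dim A.$$
So $T(U)$ costs $\dim U-1$. By Proposition 2.1, coisotropy implies
$$d+\operatorname{cost}(S)\le\dim\bar H.\tag{2.1}$$
When $R=0$, coisotropy is equivalent to
$$d+\operatorname{cost}(S)+b(\Gamma)=\dim\bar H.\tag{2.2}$$

Call $V$ *even* if the sum in Definition 1.1 lies in twice the weight lattice of $\mathfrak k$, and *odd* otherwise. Anomaly-free implies even, and the converse holds when $K$ is simply connected. Call $\Gamma$ *connected up to centre* if its image in $H/Z(H)$ is connected.

**Lemma 2.4.** *Suppose that a saturated type is coisotropic, $R=0$, $V$ is even, and $\Gamma$ is connected up to centre. Suppose also that the simply connected form of $K$ embeds in $G_{sc}$. Then the type is realized by an anomaly-free hyperspherical quadruple.*

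*Proof.* Start with $H=K\times C\times A\subset G=G_{sc}\times C\times A$. The group $Z=\Gamma\cap Z(H)$ fixes a general point of $W$, so it acts trivially on $W$. It then acts trivially on $\mathfrak g^e$, hence on $\mathfrak g$. Embed $Z$ in a torus $D$, and pass to $(H\times D)/Z\subset(G\times D)/Z$. The generic stabilizer becomes the connected group $\Gamma^\circ D$. The derived group of $H$ is still the simply connected group $K$. ∎

The embedding hypothesis holds in every row of our tables, as one sees inside the simply connected group $[L,L]\subset G_{sc}$.

### 2.3. Two tests and Knop's algorithm

Let $H_0\subset\bar H$ be the group $\Gamma$ for $S=0$. Let $V$ be a coisotropic module of a connected reductive group $J$.

**Size test.** We have $\frac12\dim V\le b(J)$. This also applies to any symplectic submodule and the image of $J$ on it. In particular, $\operatorname{cost}(S)\le b(H_0)$.

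**Centralizer test.** The centralizer of $J$ in $\mathrm{Sp}(V)$ has abelian Lie algebra, since that algebra consists of the quadratic invariants. So $V$ has no trivial summand. Also, if a connected semisimple subgroup of $H$ centralizes $H_0^\circ$, then every simple factor to which it projects nontrivially acts trivially on $S$.

Both tests apply again after some summands of $S$ have been processed, with the new stabilizer in place of $H_0$.

**Knop's algorithm** [K2, K3]. Let $V$ be any symplectic $J$-module. Take an irreducible submodule of highest weight $\chi$, such that the submodule is isotropic or $2\chi$ is not a root. To *remove* $\chi$, replace $J$ by the Levi subgroup defined by $\chi$. Then delete from $V$ the weights $\pm\chi$, and the weights $\pm(\chi-\alpha)$ for all roots $\alpha$ with $\langle\chi,\alpha^\vee\rangle>0$. Up to a trivial line, the result is the slice at the closed orbit of $v_\chi+v_{-\chi}$, whose stabilizer is $\ker\chi$ in the Levi subgroup.

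Repeat until only standard modules of distinct symplectic factors remain. These form $R$. The module $V$ is coisotropic exactly when the removed weights are linearly independent. In that case $\Gamma$ is their common kernel in the last Levi subgroup. It is connected exactly when they form part of a basis of the character lattice.

Two consequences will be used throughout.

- If $V$ is coisotropic with connected $\Gamma$, so is every symplectic submodule.
- Removing a weight that pairs to 1 with some coroot creates no new component.

In the cases we keep, only the removal of characters will therefore need comment. A central element of $H$ acts on $U$ by a scalar, which $s$ absorbs.

### 2.4. The two lists

By [Ka], [K2, Tables 1 and 2] and [Lo], an irreducible symplectic module or a module $T(U)$ with $U$ irreducible can be coisotropic only in the following cases, up to automorphisms.

1. It is in Table 1, or it is the standard module of $\mathrm{Sp}_{2m}$.
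2. It is *bad*: $T(S^2\mathbb C^n)$, $S^3\mathbb C^2$, or $T(\mathbb C^p)$ with $p$ odd for $\mathrm{SO}_p$ or $G_2$. Here $\Gamma$ has disconnected image in the adjoint group.
3. It is a tensor product: $T(\mathbb C^m\otimes\mathbb C^n)$ for $\mathrm{SL}\times\mathrm{SL}$ or $\mathrm{Sp}\times\mathrm{SL}$, or $U\otimes\mathbb C^{2m}$ with $U$ equal to $\mathbb C^p$ (for $\mathrm{SO}_p$ or $G_2$), $\Sigma_7$ or $\Sigma_9$.

The odd modules among these are $\mathbb C^{2m}$, $\Lambda^3_0$, and $\mathbb C^p\otimes\mathbb C^{2m}$ with $p$ odd. Each is odd on its symplectic factor.

**Table 1.**

| Group | Module | $[\Gamma^\circ,\Gamma^\circ]$ |
|---|---|---|
| $\mathrm{SL}_n$; $\mathrm{Sp}_{2n}$ | $T(\mathrm{std})$ | $\mathrm{SL}_{n-1}$; $\mathrm{Sp}_{2n-2}$ |
| $\mathrm{SL}_n$ | $T(\Lambda^2)$ | $\mathrm{SL}_2^{\lfloor n/2\rfloor}$ |
| $\mathrm{SL}_6$; $\mathrm{Sp}_6$ | $\Lambda^3$; $\Lambda^3_0$ | $\mathrm{SL}_3^2$; $\mathrm{SL}_3$ |
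| $\mathrm{Spin}_n$, $n$ even | $T(\mathbb C^n)$ † | $\mathrm{Spin}_{n-2}$ |
| $\mathrm{Spin}_7$, $\mathrm{Spin}_9$ | $T(\Sigma_n)$ † | $\mathrm{SL}_3$ |
| $\mathrm{Spin}_{10}$ | $T(\Sigma_{10})$ | $\mathrm{SL}_4$ |
| $\mathrm{Spin}_{11}$; $\mathrm{Spin}_{12}$; $\mathrm{Spin}_{13}$ | $\Sigma_n$ | $\mathrm{SL}_5$; $\mathrm{SL}_6$; $\mathrm{SL}_3^2$ |
| $E_6$; $E_7$ | $T(27)$ †; $56$ | $\mathrm{Spin}_8$; $E_6$ |

The algorithm gives the last column, and shows that $\Gamma$ is connected up to centre. The modules $T(\mathrm{std})$ and $T(\Sigma_{10})$ stay coisotropic without their scalar. Those marked † do not.

We record four more runs of the algorithm. Here $\pm J$ denotes the group generated by $J$ and a central element $-1$.

- **(E1)** For $\mathrm{SL}_k$ with $k\ge3$, times a torus, $T(\mathrm{std}\otimes x)\oplus T(\mathrm{std}\otimes y)$ removes $\epsilon_1+x$, $x-y$ and $\epsilon_2+y$. It is coisotropic exactly when $x\ne y$. If $k$ is even and $x=-y=s$, then $\Gamma=\pm\mathrm{SL}_{k-2}$.
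- **(E2)** For $\mathrm{Spin}_8$, consider $T(\Sigma^+\otimes s)\oplus T(\Sigma^-\otimes s')$. The first summand leaves $\mathrm{SL}_4$, and the second is then (E1). So $2s$ and $2s'$ are removed, and they must be independent. The group $\Gamma$ is generated by $\mathrm{SL}_2$ and the centre.
- **(E3)** For $\mathrm{Spin}_{12}$, the module $\Sigma^+$ leaves $\mathrm{SL}_6$. On this group $\Sigma^-=\Lambda^3\oplus T(\mathbb C^6)$ leaves $\mathrm{SL}_2^2$, while $T(\mathbb C^{12})$ is (E1) and leaves $\pm\mathrm{SL}_4$.
- **(E4)** For $\mathrm{SL}_2\times\mathrm{Spin}_n$, one step on $\mathbb C^2\otimes\mathbb C^n$ leaves $\mathrm{GL}_1\cdot\mathrm{Spin}_{n-2}$. The torus has weights $\pm t$ both on $\mathbb C^2$ and on the plane complementary to $\mathbb C^{n-2}$.

The second list is Krämer's classification of connected reductive spherical subgroups of simple groups [Kr]. The Lie algebras of the groups $H'$ are tabulated in [KVS]. Their component groups are read off from Krämer's weight lattices, by [K1]. Table 2 gives the proper saturated subgroups for which $H'$ is connected up to centre.

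**Table 2.**

| $L$ | $H$ | $H'^\circ$ |
|---|---|---|
| $\mathrm{GL}_{a+b}$ | $\mathrm{GL}_a\times\mathrm{GL}_b$, $a\le b$ | $\mathrm{GL}_1^a\times\mathrm{GL}_{b-a}$ |
| $\mathrm{SL}_{2m}$ | $\mathrm{Sp}_{2m}$ | $\mathrm{SL}_2^m$ |
| $\mathrm{SL}_{2m+1}$ | $\mathrm{Sp}_{2m}\cdot\mathrm{GL}_1$ | $\mathrm{GL}_1$ |
| $\mathrm{Sp}_{2a+2b}$ | $\mathrm{Sp}_{2a}\times\mathrm{Sp}_{2b}$, $a\le b$ | $\mathrm{SL}_2^a\times\mathrm{Sp}_{2b-2a}$ |
| $\mathrm{Sp}_{2m}$ | $\mathrm{GL}_1\times\mathrm{Sp}_{2m-2}$ | $\mathrm{Sp}_{2m-4}$ |
| $\mathrm{SO}_{n+1}$ | $\mathrm{SO}_n$ | $\mathrm{SO}_{n-1}$ |
| $\mathrm{SO}_{2m+2}$ | $\mathrm{SO}_{2m}\times\mathrm{SO}_2$ | $\mathrm{SO}_{2m-2}$ |
| $\mathrm{SO}_{2m}$ | $\mathrm{GL}_m$ | $\mathrm{SL}_2^{\lfloor m/2\rfloor}$, times $\mathrm{GL}_1$ for odd $m$ |
| $\mathrm{SO}_{2m+1}$ | $\mathrm{GL}_m$ | $1$ |
| $\mathrm{SO}_7$; $\mathrm{SO}_8$ | $G_2$ | $\mathrm{SL}_3$; $\mathrm{SL}_2$ |
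| $\mathrm{SO}_8$; $\mathrm{SO}_9$ | $\mathrm{Spin}_7$ | $\mathrm{SL}_4$; $\mathrm{SL}_3$ |
| $\mathrm{SO}_{10}$ | $\mathrm{Spin}_7\times\mathrm{SO}_2$ | $\mathrm{SL}_2$ |
| $G_2$; $F_4$ | $\mathrm{SL}_3$; $\mathrm{Spin}_9$ | $\mathrm{SL}_2$; $\mathrm{Spin}_7$ |
| $E_6$ | $F_4$; $\mathrm{Spin}_{10}\cdot\mathrm{GL}_1$ | $\mathrm{Spin}_8$; $\mathrm{SL}_4\cdot\mathrm{GL}_1$ |
| $E_7$ | $E_6\cdot\mathrm{GL}_1$ | $\mathrm{Spin}_8$ |

The centre of $H$ can be dropped only for $\mathrm{GL}_a\times\mathrm{GL}_b$ with $a\ne b$, for $\mathrm{Sp}_{2m}\cdot\mathrm{GL}_1$, for $\mathrm{GL}_m\subset\mathrm{SO}_{2m}$ with $m$ odd, and for $\mathrm{Spin}_{10}\cdot\mathrm{GL}_1$.

In the remaining spherical pairs, $H'$ is disconnected in the adjoint group. Up to automorphisms they are:

- **(a)** the other split symmetric pairs, where $H'$ is finite;
- **(b)** the other pairs $\mathrm{SO}_a\times\mathrm{SO}_b$ with $2\le a\le b$, where $H'^\circ=\mathrm{SO}_{b-a}$;
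- **(c)** $A_5A_1\subset E_6$, $D_6A_1\subset E_7$ and $E_7A_1\subset E_8$, where $H'^\circ$ is $\mathrm{GL}_1^2$, $\mathrm{SL}_2^3$ and $\mathrm{Spin}_8$, inside the first factor.

**Lemma 2.5.** *Let $\Delta$ be hyperspherical and saturated. Then $S$ has no bad summand. If $\iota$ is trivial, then $H=G$ or $(G,H)$ is in Table 2.*

*Proof.* The group $\Gamma(H'^\circ,V)$ has finite index in the connected group $\Gamma$, so the two are equal. It suffices to show that a bad summand stays bad for $H'^\circ$.

For $T(S^2\mathbb C^n)$ and $S^3\mathbb C^2$, the size test shows that $H'^\circ$ maps onto the relevant factor. Next, $T(U)$ is coisotropic exactly when $\mathbb C[U]$ is multiplicity free [K2]. So $T(\mathbb C^p)$ is never coisotropic for a group that preserves a nontrivial orthogonal decomposition of $\mathbb C^p$, because there would be two quadrics of equal weight. For odd $p$, the action of $H'^\circ$ is therefore irreducible. The list above leaves only $\mathrm{SO}_p$ and $G_2$.

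Now let $\iota$ be trivial. In cases (a) and (c), and in (b) with $a\ge3$, the two tests force $S=0$. Then $\Gamma=H'$ is disconnected. In (b) with $a=2$ we have $\operatorname{rk}H=\operatorname{rk}G$. So $W=T(\mathbb C^b)\oplus S$ is itself a coisotropic $H$-module, and it has a bad summand. ∎

### 2.5. Example: type $G_2$

The orbits $0,A_1,\tilde A_1,G_2(a_1),G_2$ have $d=6,3,2,1,0$ and $\dim G_\iota=14,3,3,0,0$. So (2.1) excludes $G_2(a_1)$.

- The regular orbit gives $K=1$ and $S=0$, here and for every $G$.
- For $A_1$ we get $H=\mathrm{SL}_2$ and $S=0$, and $\mathfrak g_1=S^3\mathbb C^2$ is bad.
- For $\tilde A_1$ we get $H=\mathrm{SL}_2$, $\mathfrak g_1=\mathbb C^2$ and $\operatorname{cost}(S)\le1$. Evenness forces $S=\mathbb C^2$, and then $\Gamma=1$.
- For the zero orbit, $H=G_2$ allows only $S=0$. If $H=\mathrm{SL}_3$, then $H'=\mathrm{SL}_2$, so $S$ is $0$ or $T(\mathbb C^3)$. The latter removes $\epsilon+s$ and $s$, which form a basis. It therefore occurs, with $\Gamma=1$.

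## 3. Type $A$

### 3.1. Determining $\iota$

Call a partition *admissible* if $(G,G_\iota^\circ,\iota,0)$ is coisotropic. The partition of any coisotropic quadruple is admissible.

**Lemma 3.1.** *An admissible partition in type $A$ is $(p,1^m)$, $(3^2)$, or $(2^a,1^b)$ with $a\le2$ or $b\le1$.*

*Proof.* By Lemma 2.3, admissibility survives deleting parts. If the parts are $p_i$, and $p$ has multiplicity $m_p$, then (2.1) reads
$$\sum_{i<j}\min(p_i,p_j)\le\sum_p m_p^2-1.$$
This fails for $(p,q)$ with $p>q\ge2$, for $(p,p)$ with $p\ge4$, and for $(3^2,1)$, $(3^3)$ and $(2^3,1^2)$. ∎

### 3.2. Determining $H$ and $S$

For $(p,1^m)$ we have $\mathfrak g^e=\mathfrak{gl}_m\oplus T(\mathbb C^m)\oplus\mathbb C^p$. Raising $p$ by one raises both $\nu$ and $\operatorname{rk}G$ by one, and preserves evenness. So this case is the zero orbit of $\mathrm{GL}_{m+1}$ with $H\subset\mathrm{GL}_m\times\mathrm{GL}_1$. We begin with the zero orbit.

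**(A1) $H=\mathrm{GL}_a\times\mathrm{GL}_b$.** The group $H_0$ acts on $\mathbb C^a$ by characters $t_1,\dots,t_a$. It acts on $\mathbb C^b$ by the same characters together with $\mathbb C^{b-a}$. Thus $b(H_0)=a-1+\binom{b-a+1}2$.

For $a\ge2$, the modules $T(\mathbb C^a\otimes\mathbb C^b)$ and $T(\mathbb C^a\otimes\mathbb C^{b*})$ repeat a character, so they fail the centralizer test. The other tensor products, $\mathbb C^2\otimes\Lambda^2\mathbb C^4$ and $\mathbb C^2\otimes S^2\mathbb C^2$, fail the size test. That test also confines $T(\Lambda^2\mathbb C^n)$, $n\ge4$, to the second factor with $a=1$. It confines $\Lambda^3$ to the second factor with $a\le2$. A single $\mathbb C^2$ is odd.

Four modules remain. Each occurs with connected $\Gamma$, and none admits a further summand, as we now check.

- $T(\mathbb C^a)$ and $T(\mathbb C^b)$ remove the weights $t_i+s$. The latter also removes one weight of $\mathbb C^{b-a}$, if $b>a$. The stabilizer acts by one character on all the coordinates involved, so the centralizer test excludes anything more.
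- For the other two modules, run the algorithm on the symplectic $H$-module $W=T(\mathbb C^a\otimes\mathbb C^b)\oplus S$, starting with $S$. After $T(\Lambda^2)$, the module $T(\mathbb C^b)$ leaves $\mathrm{GL}_1$. This is too small for another summand.
- $\Lambda^3$ leaves $\mathrm{SL}_3^2\times\mathrm{GL}_a$. For $a=1$, the two modules $T(\mathbb C^3)$ leave $\mathrm{SL}_2^2\times\mathrm{GL}_1$. For $a=2$, the first $T(\mathbb C^3\otimes\mathbb C^2)$ removes $\epsilon_1+x_1$ and $\epsilon_2+x_2$. The second is then (E1) with characters $x_1,x_2$, and leaves $\mathrm{GL}_1$. In both cases $\Gamma$ repeats a character on $\mathbb C^6$, and for $a=2$ also on $\mathbb C^2$. So the centralizer test applies.

**(A2) $H=G$.** Two summands other than $T(\mathrm{std})$ fail the size test. If $S=T(\mathrm{std})\oplus S'$, then $W$ is the module of (A1) for $a=1$ and $S'$.

**(A3) $H=\mathrm{Sp}_{2m}$, $m\ge2$.** Here $H_0=\mathrm{SL}_2^m$. Size and evenness leave $S=0$ and $S=T(\mathrm{std})$. The latter removes the weights $\epsilon_i+s$, so it occurs. For $H=\mathrm{Sp}_{2m}\cdot\mathrm{GL}_1$, the size test gives $S=0$.

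We turn to the other orbits.

**(A4) $(2^a)$.** Here $d=a(a-1)$, so (2.1) forces $K=\mathrm{SL}_a$. The group $H_0$ is its maximal torus. Size and evenness leave $S=0$ and $S=T(\mathrm{std})$, and both occur.

**(A5) $(2^a,1)$ and $(3^2)$.** Here $d=\dim\bar G_\iota$, so $H=G_\iota$ and $S=0$. Up to trivial summands, $W$ is the adjoint module plus $T(\mathbb C^a)$ in the first case, and two adjoint modules in the second. So $\Gamma$ is central and (2.2) holds.

**(A6) $(2^2,1^b)$, $b\ge2$.** Here $L=\mathrm{GL}_2^2\times\mathrm{GL}_b$ and $\mathfrak g_1=T(\mathbb C^2\otimes\mathbb C^b)$. By sphericity, $H$ maps onto $\mathrm{PGL}_2$. Enlarge $H$ to the product of its two projections. The centralizer test on $\mathfrak g_1$ leaves only $\mathrm{GL}_b$ and $\mathrm{Sp}_b$ for the second projection.

Since $d=2+2b+\binom b2$, inequality (2.1) excludes $\mathrm{Sp}_b$ for $b\ge4$. It also excludes a diagonal $\mathrm{SL}_2$ for $b=2$. So $H=G_\iota$. The steps of (E1) give $H_0=\mathrm{GL}_{b-2}$, and the centralizer test gives $S=0$.

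This proves Table 4.

## 4. Types $B$, $C$ and $D$

### 4.1. Determining $\iota$

**Lemma 4.1.** *An admissible partition for $\mathrm{Sp}_{2n}$ is one of*
$$(1^{2n}),\quad(2k,1^{2m}),\quad(2^a,1^{2m}),\quad(3^2,1^{2m}),\quad(5^2,1^{2m}),\quad(3^4).$$
*An admissible partition for $\mathrm{SO}_N$, $N\ge7$, is one of the following, with $q$ odd:*
$$(q,1^n),\quad(2^2,1^n),\quad(2^4,1^n),\quad(4^2,1^n),\quad(2^{2a}),\quad(2^{2a},1^2),\quad(q,2^{2a}),\quad(6^2).$$

*Proof.* Write the partition as pairs $(p_i,p_i)$ together with a partition $\rho$ with distinct parts. By Lemma 2.3 we may delete pairs, and $(p_1,\dots,p_r)$ is admissible in type $A$. Deleting all pairs makes $G_\iota$ finite. So $\rho$ is regular or empty, by (2.1). Then
$$d=2\sum_{i<j}\min(p_i,p_j)+\sum_i\Big(c(p_i)+\sum_{q\in\rho}\min(p_i,q)\Big),$$
where $c(p)=\lceil p/2\rceil$ for $\mathrm{Sp}$ and $c(p)=\lfloor p/2\rfloor$ for $\mathrm{SO}$.

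For a single pair, $\dim G_\iota=3$ if $p\in\rho$, or if $p$ is odd for $\mathrm{Sp}$, or even for $\mathrm{SO}$. Otherwise $\dim G_\iota=1$. So (2.1) allows only the following.

- For $\mathrm{Sp}$: $p\in\{1,2,3,5\}$ if $\rho=\emptyset$; and $p=1$ or $p=2k=2$ if $\rho=(2k)$.
- For $\mathrm{SO}$, with $q\ge3$: $p\in\{1,2,3,4,6\}$ if $\rho=\emptyset$; $p\in\{1,2,4\}$ if $\rho=(1)$; $p\le2$ if $\rho=(q)$; and $p=1$ if $\rho=(q,1)$.

For $\mathrm{SO}$, (2.1) also fails for $(3^4)$, $(3^2,1^2)$, $(6^2,1^2)$, $(q,2^2,1^2)$ and $(2^6,1^3)$. In these cases $(d,\dim G_\iota)$ is $(8,6)$, $(3,2)$, $(5,4)$, $(6,4)$ and $(25,24)$. Lemma 3.1 now gives both lists. ∎

### 4.2. Type $C$

**(C1) Zero orbit, $H=G$.** If $S$ contains $\Lambda^3_0$, evenness and size force $S=\Lambda^3_0\oplus\mathrm{std}$. Then $\Gamma=\mathrm{SL}_2$.

Otherwise $S$ is a sum of copies of $T(\mathrm{std})$. The first leaves $\mathrm{GL}_1\times\mathrm{Sp}_{2n-2}$. A second removes $s'\pm s$ and one weight of $\mathrm{Sp}_{2n-2}$, leaving $\pm\mathrm{Sp}_{2n-4}$. The centralizer test excludes a third.

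**(C2) Zero orbit, $H\ne G$.** For $\mathrm{GL}_1\times\mathrm{Sp}_{2n-2}$, the centralizer test gives $S=0$.

Let $H=\mathrm{Sp}_{2a}\times\mathrm{Sp}_{2b}$. On $H_0$, every tensor product contains one of the following pieces, and each fails the size test: $T(\mathbb C^2\otimes\mathbb C^2)$ or $\mathbb C^3\otimes\mathbb C^2$ for one $\mathrm{SL}_2$, or $\mathbb C^5\otimes\mathbb C^2$ for $\mathrm{SL}_2^2$. The module $\Lambda^3_0\oplus\mathrm{std}$ fails it too. So $S$ is a sum of copies of $T(\mathbb C^{2a})$ and $T(\mathbb C^{2b})$.

Either one removes $\epsilon_i+s$ for each diagonal $\mathrm{SL}_2$. The latter also removes one weight of $\mathrm{Sp}_{2b-2a}$, if $b>a$. By the centralizer test, a second summand requires $a=1$ and one of the two summands to be $T(\mathbb C^2)$. That summand leaves
$$\mathrm{GL}_1\times\mathrm{Sp}_{2b-2}.\tag{4.1}$$
As in (C1), this group admits one more $T(\mathbb C^2)$ or $T(\mathbb C^{2b})$. What remains is $\pm\mathrm{Sp}_{2b-2}$ or $\pm\mathrm{Sp}_{2b-4}$, and the centralizer test excludes anything more.

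**(C3) $(2k,1^{2m})$, $m\ge1$.** Here $[L,L]=\mathrm{Sp}_{2m}$, and $\mathfrak g_1=\mathbb C^{2m}$ is odd. Let $H=\mathrm{Sp}_{2m}$. By (C1), $S$ is $\mathrm{std}$, $\Lambda^3_0$ or $\mathrm{std}\oplus T(\mathrm{std})$. The first two occur. The last fails the centralizer test, since $\mathfrak g_1\oplus\mathrm{std}$ leaves $\mathrm{Sp}_{2m-2}$.

For $H=\mathrm{Sp}_{2a}\times\mathrm{Sp}_{2b}$, the module $\mathfrak g_1$ kills each diagonal $\mathrm{SL}_2$. The centralizer test then gives $S=0$, and $V$ is odd. For the other spherical subgroups, $\mathfrak g_1$ has a trivial $H'^\circ$-summand.

**(C4) $(2^a,1^{2m})$, $a\ge2$.** Here $H\subset\mathrm{SO}_a\times\mathrm{Sp}_{2m}$ and $L=\mathrm{GL}_a\times\mathrm{Sp}_{2m}$. So $H'^\circ\subset\mathrm{Sp}_{2m}$, and $\mathfrak g_1=\mathbb C^a\otimes\mathbb C^{2m}$.

If $a\ge3$ and $m\ge1$, then $\mathfrak g_1$ fails the centralizer test. If $a\ge3$ and $m=0$, then $H=\mathrm{SO}_a$ and $S=0$, and $\Gamma$ is disconnected.

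Let $a=2$. A proper subgroup of $\mathrm{Sp}_{2m}$ produces in $\mathfrak g_1$ a trivial summand or four equal copies of $\mathbb C^2$, and both fail the centralizer test. So $H=\mathrm{SO}_2\times\mathrm{Sp}_{2m}$ and $H_0=\pm\mathrm{Sp}_{2m-2}$. The same test gives $S=0$.

**(C5) $(p^2,1^{2m})$, $p=3,5$.** The group $H\subset\mathrm{Sp}_2\times\mathrm{Sp}_{2m}$ is spherical in the factor $\mathrm{Sp}_{2m+2}$ of $L$. The subgroup $\mathrm{Sp}_2\times\mathrm{GL}_1$, for $m=1$, violates (2.1). So does $\mathrm{GL}_1\times\mathrm{Sp}_{2m}$, after Lemma 2.3 reduces us to $m=0$. Thus $H=G_\iota$.

Up to trivial summands, $\mathfrak l/\mathfrak h$ is $\mathbb C^2\otimes\mathbb C^{2m}$ plus $(p-1)/2$ adjoint modules of $\mathrm{Sp}_2$. For $p=3$, the group $H_0$ is (4.1) with $b=m$, and (C2) gives $S$. For $p=5$ we have $H_0=\pm\mathrm{Sp}_{2m-2}$, so $S=0$. In both cases (2.2) holds.

**(C6) $(3^4)$.** Here $d=10$, so $H=\mathrm{Sp}_4$ and $S=0$. Up to trivial summands $W=\mathfrak{sp}_4\oplus\mathbb C^5$. So $\Gamma$ is central and (2.2) holds.

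This proves Table 5.

### 4.3. Types $B$ and $D$

Let $N\ge7$. Put $\Theta_n=T(\Sigma_n)$ for $3\le n\le10$, and $\Theta_n=\Sigma_n$ for $n=11,12,13$.

**Lemma 4.2.** *Suppose that $H$ has a factor $\mathrm{Spin}_n$, and that the current stabilizer acts through one of the subgroups below, up to centre. The nonzero even modules of this factor that can be added to $S$ are as follows.*

1. *$\mathrm{Spin}_{n-1}$: the module $\Theta_n$ for $n\ne9$, and any sum of two modules $\Theta_n$ for $n=4,6$.*
2. *$\mathrm{Spin}_{n-2}$, $n$ even: the module $\Theta_n$ for $n=4,6,8,12$.*
3. *$\mathrm{Spin}_2\cdot\mathrm{Spin}_{n-2}$, $n$ even: the module $\Theta_n$ for $n\le12$, and $\Theta_4^+\oplus\Theta_4^-$.*

*In each case the new stabilizer is connected up to centre.*

*Proof.* The module $T(\mathbb C^n)$ is excluded because an orthogonal decomposition is preserved. For $n=4$, the module $\mathbb C^3\otimes\mathbb C^2$ fails the size test. So only sums of modules $\Theta_n$ remain.

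(1) The size test allows two summands only for $n=4,6$, where (C1) applies, and never allows three. For even $n$, the module $\Theta_n$ restricts to $\Theta_{n-1}$, which is in Table 1. For odd $n$ we restrict $\Sigma_n$ to $\Sigma^+_{n-1}\oplus\Sigma_{n-1}^-$:

- $n=3$ gives the independent characters $s\pm\epsilon/2$;
- $n=5$ gives $T(\mathbb C^2)$ for each factor of $\mathrm{SL}_2^2$;
- $n=7$ gives (E1);
- $n=9$ gives (E2) with $s=s'$, which fails;
- $n=11$ gives $T(\Sigma_{10})$;
- $n=13$ gives (E3).

The only new component that arises is that of $-1\in\mathrm{Spin}_{n-1}$, which is central.

(2) Restrict to $\mathrm{Spin}_{n-1}$ and apply (1). For $n=12$, a central element acts on $\Sigma_{12}$ by a sign, which $-1\in\mathrm{Spin}_{10}$ absorbs.

(3) The modules of (2) still work, and the extra torus extends $\Gamma$ by a connected group, as in §2.2. For $n=10$ it supplies the second scalar in (E2). The new components act on $\mathbb C^{10}$ by $\pm1$, so they are central. The size test allows two summands only for $n=4$. There the two pairs of characters are independent exactly for $\Theta_4^+\oplus\Theta_4^-$, and they leave only central elements. ∎

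**(D1) $(q,1^n)$ with $H\subset\mathrm{SO}_n$ and $q\ge1$.** As in type $A$, this is the zero orbit of $\mathrm{SO}_{n+1}$. So $H$ is $\mathrm{SO}_n$, $\mathrm{GL}_{n/2}$, $G_2$ (for $n=7$) or $\mathrm{Spin}_7$ (for $n=8$). Lemma 4.2(1) settles the first. In the other cases the size test gives $S=0$.

**(D2) The rest of the zero orbit.** Let $H=G$. If $S$ contains $T(\mathbb C^N)$, Lemma 4.2(2) describes the other summands. Otherwise $S$ is a sum of modules $\Theta_N$. The size test allows two of them only for $N=8$ and $N=12$. For $N=8$, triality returns us to the previous case. For $N=12$ we get (E3).

Lemma 4.2(2) also settles $H=\mathrm{SO}_{N-2}\times\mathrm{SO}_2$. For $\mathrm{GL}_m\subset\mathrm{SO}_{2m}$ we have $b(H_0)=m$. This leaves $S=0$ and $S=T(\mathrm{std})$, and the latter occurs as in (A3). For $G_2\subset\mathrm{SO}_7$ and $\mathrm{Spin}_7\times\mathrm{SO}_2\subset\mathrm{SO}_{10}$, the size test gives $S=0$.

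**(D3) $(2^{2a})$, $(2^{2a},1^2)$ and $(q,2^{2a})$.** Sphericity in the factor $\mathrm{GL}_{2a}$ of $L$ forces $K=\mathrm{Sp}_{2a}$. The one exception is a torus when $a=1$, which fails the centralizer test on $\mathfrak g_1$. So $[H',H']=\mathrm{SL}_2^a$.

- For $(2^{2a})$ we have $\mathfrak g_1=0$, and (A3) applies.
- For $(2^{2a},1)$ we have $\mathfrak g_1=\mathrm{std}$. Evenness and (2.1) force $S=\mathrm{std}$, and then $\Gamma=1$.
- In the other cases $\mathfrak g_1=T(\mathrm{std})$, so $H_0$ is $\mathrm{GL}_1$ or trivial. The size test gives $S=0$.

The orbit $(6^2)$ is treated exactly as $(3^2)$ in (A5).

**(D4) The group $H$ for $(2^2,1^n)$, $(2^4,1^n)$ and $(4^2,1^n)$.** By (D3), we may take $n\ge3$ in the first two cases. By triality, we may take $n\ge1$ in the third.

Here $G_\iota^\circ=\mathrm{Sp}(E)\times\mathrm{SO}_n$, with $\dim E=2,4,2$ respectively, and $\mathfrak g_1=E\otimes\mathbb C^n$. The generic stabilizer of $\mathrm{Sp}(E)$ on $\mathfrak l/\mathfrak g_\iota$ is $\mathrm{SL}_2$, $\mathrm{SL}_2^2$ and $\mathrm{GL}_1$ respectively. The group $H$ maps onto $\mathrm{Sp}(E)$, by the centralizer test in the first case and by sphericity in the others.

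Let $Q$ be the projection of $H$ to $\mathrm{SO}_n$, and $Q'$ its generic stabilizer on $\mathfrak{so}_n/\mathfrak q$. Enlarging $H$, we see that $\mathbb C^2\otimes\mathbb C^n$ is coisotropic for $\mathrm{SL}_2\times Q'^\circ$. So $Q'^\circ$ has abelian centralizer in $\mathrm{SO}_n$. In Krämer's list, this leaves $\mathrm{SO}_n$, $\mathrm{SO}_{n-1}$ with $n\ge4$, $G_2\subset\mathrm{SO}_7$ and $\mathrm{Spin}_7\subset\mathrm{SO}_8$.

For $\mathrm{SO}_{n-1}$, the module is $\mathbb C^2\otimes\mathbb C^{n-2}\oplus T(\mathbb C^2)$. By (E4), it removes $t$ twice, so it is not coisotropic. For $G_2$, inequality (2.1) fails or forces $S=0$, and $\mathfrak g_1$ is odd. Finally $H=\mathrm{Sp}(E)\times Q$, since otherwise $n\le5$ and $\dim H=\dim Q<d$.

**(D5) $Q=\mathrm{Spin}_7$.** The partition $(2^4,1^8)$ has $d=34>31$. In the other two cases $Q'=\mathrm{SL}_4$ and $\mathbb C^8=T(\mathbb C^4)$.

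For $(4^2,1^8)$, (E1) gives $H_0=\pm\mathrm{SL}_2$, and the two tests give $S=0$.

For $(2^2,1^8)$, two steps on $T(\mathbb C^2\otimes\mathbb C^4)$ leave $\mathrm{SL}_2\times\mathrm{GL}_1$, where $\mathrm{GL}_1$ has weights $\pm t$ on $E$. Only copies of $T(E)$ pass the size test. One copy removes $s\pm t$ and leaves $\pm\mathrm{SL}_2$. The centralizer test excludes a second.

**(D6) $(4^2,1^n)$ and $(2^4,1^n)$ with $Q=\mathrm{SO}_n$.** For $(4^2,1^n)$ we have $\mathfrak g_1=T(\mathbb C^n\otimes t)$, which leaves $t=\pm1$. So $\mathrm{Sp}(E)$ acts trivially on $S$, and evenness forces $n$ to be even. Lemma 4.2(2) then gives $S$.

For $(2^4,1^n)$ with $n\ge4$, apply (E4) twice and then remove $t'\pm t$. This gives $H_0^\circ=\mathrm{Spin}_{n-4}$, so $S=0$ and $n$ is even. The extra component acts by $-1$ on $E$ and on a 4-plane, so it contains a central element. For $n=3$, (2.1) forces $S=0$, and $V$ is odd.

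**(D7) $(2^2,1^n)$ with $Q=\mathrm{SO}_n$.** By (E4), $H_0=\mathrm{GL}_1\cdot\mathrm{Spin}_{n-2}$.

Consider tensor products first. The module $E\otimes\mathbb C^n$ has a trivial $H_0$-summand. For $n=3,\dots,9$ we have $b(H_0)=1,2,3,5,7,10,13$. Every other tensor product costs at least $3,3,6,7,8,8,16$ respectively. Only $E\otimes\Sigma_8$ survives.

Put $u=t/2$. On $H_0$,
$$E\otimes\Sigma_8=T(\mathbb C^4\otimes3u)\oplus T(\mathbb C^4\otimes(-u)).$$
By (E1) this is coisotropic, and it removes $4u$. The group $\Gamma$ is generated by $\mathrm{SL}_2$ and the element acting by $-1$ on $E$, $\mathbb C^8$ and $\Sigma_8$. That element is central. So this module occurs, and the two tests exclude any further summand.

Now suppose that $S$ has no tensor summand. If $n$ is odd, evenness requires a summand $E$. It removes $t$ and leaves $\mathrm{Spin}_{n-2}$, so no further copy of $E$ can occur. Nor can $\Theta_n$: it restricts to two copies of $\Theta_{n-2}$ with one scalar ($n\le9$), to $T(\Sigma_9)$ with no scalar, or to $T(\Sigma_{11})$. Hence $S=E$.

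If $n$ is even, $S$ contains $T(E)$ at most once. This summand removes $s\pm t$ and leaves $\mathrm{Spin}_{n-2}$, up to centre. So Lemma 4.2(2) applies when it is present, and Lemma 4.2(3) when it is absent. For $n=4$, triality identifies $\Theta_4^+\oplus\Theta_4^-$ with $T(E)\oplus\Theta_4$.

This proves Table 6.

## 5. Types $F_4$, $E_6$, $E_7$ and $E_8$

### 5.1. The zero orbit

For $H=G$, Table 1 offers only $T(27)$ and $56$, and neither can be repeated. For the pairs of Table 2 we always get $S=0$:

- $F_4$ has no module on the list.
- For $\mathrm{Spin}_9\subset F_4$ and $E_6\cdot\mathrm{GL}_1\subset E_7$, the size test applies.
- For $\mathrm{Spin}_{10}\cdot\mathrm{GL}_1\subset E_6$, the module $W=T(\Sigma_{10})\oplus S$ is coisotropic, so (D2) gives $S=0$.

### 5.2. The other orbits

The orbit dimensions and centralizers are listed in [Ca, §13.1], and the modules $\mathfrak g_1$ in [LT, §11]. Apart from the zero and regular orbits, $d\le\dim G_\iota$ holds exactly in Table 3. The last column, computed below, is for $H=G_\iota^\circ$. A dash marks an orbit that will be excluded.

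**Table 3.**

| $G$ | $\iota$ | $d$ | $[L,L]$ | $G_\iota^\circ$ | $\mathfrak g_1$ | $H_0^\circ$ |
|---|---|---|---|---|---|---|
| $F_4$ | $A_1$ | 16 | $C_3$ | $\mathrm{Sp}_6$ | $\Lambda^3_0$ | $\mathrm{SL}_3$ |
| | $\tilde A_1$ | 13 | $B_3$ | $\mathrm{SL}_4$ | $T(\mathbb C^4)$ | $\mathrm{SL}_2$ |
| | $\tilde A_2$ | 9 | $B_3$ | $G_2$ | 0 | $\mathrm{SL}_3$ |
| | $B_2$ | 6 | $B_2$ | $\mathrm{SL}_2^2$ | $\mathbb C^2\oplus\mathbb C^2$ | – |
| | $B_3$ | 3 | $A_2$ | $\mathrm{SO}_3$ | 0 | – |
| | $C_3$ | 3 | $A_1$ | $\mathrm{SL}_2$ | $T(\mathbb C^2)$ | 1 |
| $E_6$ | $A_1$ | 25 | $A_5$ | $\mathrm{SL}_6$ | $\Lambda^3$ | $\mathrm{SL}_3^2$ |
| | $2A_1$ | 20 | $D_4$ | $\mathrm{Spin}_7\cdot\mathrm{GL}_1$ | $T(\Sigma_7)$ | $\mathrm{SL}_2$ |
| | $A_2$ | 15 | $A_5$ | $\mathrm{SL}_3^2$ | 0 | – |
| | $2A_2$ | 12 | $D_4$ | $G_2$ | 0 | $\mathrm{SL}_2$ |
| | $A_3$ | 10 | $A_3$ | $\mathrm{Sp}_4\cdot\mathrm{GL}_1$ | $T(\mathbb C^4)$ | $\mathrm{GL}_1$ |
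| | $D_4$ | 6 | $2A_2$ | $\mathrm{SL}_3$ | 0 | $\mathrm{GL}_1^2$ |
| $E_7$ | $A_1$ | 46 | $D_6$ | $\mathrm{Spin}_{12}$ | $\Sigma_{12}^+$ | $\mathrm{SL}_6$ |
| | $2A_1$ | 37 | $D_5A_1$ | $\mathrm{Spin}_9\times\mathrm{SL}_2$ | $\Sigma_9\otimes\mathbb C^2$ | $\mathrm{SL}_2$ |
| | $(3A_1)''$ | 36 | $E_6$ | $F_4$ | 0 | $\mathrm{Spin}_8$ |
| | $A_2$ | 30 | $D_6$ | $\mathrm{SL}_6$ | 0 | – |
| | $A_3$ | 21 | $D_4A_1$ | $\mathrm{Spin}_7\times\mathrm{SL}_2$ | $\Sigma_7\otimes\mathbb C^2$ | $\mathrm{SL}_2\times\mathrm{GL}_1$ |
| | $(A_3+A_1)''$ | 20 | $D_5$ | $\mathrm{Spin}_7$ | 0 | – |
| | $D_4$ | 15 | $A_5$ | $\mathrm{Sp}_6$ | 0 | $\mathrm{SL}_2^3$ |
| | $(A_5)''$ | 12 | $D_4$ | $G_2$ | 0 | $\mathrm{SL}_2$ |
| | $E_6$ | 3 | $3A_1$ | $\mathrm{SL}_2$ | 0 | 1 |
| $E_8$ | $A_1$ | 91 | $E_7$ | $E_7$ | $56$ | $E_6$ |
| | $2A_1$ | 74 | $D_7$ | $\mathrm{Spin}_{13}$ | $\Sigma_{13}$ | $\mathrm{SL}_2^2$ |
| | $A_2$ | 63 | $E_7$ | $E_6$ | 0 | – |
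| | $A_3$ | 46 | $D_6$ | $\mathrm{Spin}_{11}$ | $\Sigma_{11}$ | $\mathrm{SL}_4$ |
| | $D_4$ | 36 | $E_6$ | $F_4$ | 0 | $\mathrm{Spin}_8$ |
| | $D_5$ | 20 | $D_5$ | $\mathrm{Spin}_7$ | 0 | – |
| | $E_6$ | 12 | $D_4$ | $G_2$ | 0 | $\mathrm{SL}_2$ |

**The excluded rows.** In the five excluded rows of type $E$, the group $G_\iota$ is not spherical in $L$. In the two of type $F_4$, inequality (2.1) forces $H=G_\iota^\circ$ and $S=0$. Then $V$ is odd for $B_2$, and $\Gamma$ is disconnected for $B_3$.

**Determining $H$.** In the other rows, the saturated proper subgroups of $G_\iota^\circ$ of dimension at least $d$ are:

- $\mathrm{Spin}_9\subset F_4$, which is not spherical in $E_6$;
- $\mathrm{GL}_5\subset\mathrm{SL}_6$, $\mathrm{Spin}_{10}\cdot\mathrm{GL}_1\subset\mathrm{Spin}_{12}$, and $\mathrm{Spin}_k\times\mathrm{GL}_1\subset\mathrm{Spin}_k\times\mathrm{SL}_2$ for $k=7,9$, which all fail the centralizer test on $\mathfrak g_1$;
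- $\mathrm{Spin}_{11}\subset\mathrm{Spin}_{12}$, for the orbit $A_1$ of $E_7$.

**The groups $H_0$.** These come from computations already made.

- If $\mathfrak g_1=0$, use Table 2, (A4) or (A5). If $G_\iota^\circ=[L,L]$, use Table 1.
- For $\tilde A_1$ in $F_4$, the module is $T(\mathrm{std})$ for $H'=\mathrm{Sp}_4$. The orbit $A_3$ in $E_6$ is as in (A3), and $2A_1$ in $E_6$ is (E1).
- For $2A_1$ and $A_3$ in $E_8$, and for $\mathrm{Spin}_{11}$ in $E_7$, use Lemma 4.2(1) with $n=13$, $11$ and $11$. No scalar is needed. In the last case $H_0=\mathrm{SL}_4$.
- For $A_3$ in $E_7$, the pair $(H',\mathfrak g_1)$ is that of $(2^2,1^8)$ in (D5).
- For $2A_1$ in $E_7$, we have $H'=\mathrm{Spin}_8\times\mathrm{SL}_2$ and $\mathfrak g_1=(\Sigma_8^+\oplus\Sigma_8^-)\otimes\mathbb C^2$. By triality this is the module $E\otimes(\mathbb C^8\oplus\Sigma_8)$ of (D7). The extra generator of $\Gamma$ acts by $-1$ on $\Sigma_9$ and $\mathbb C^2$, so it is central in $H$.

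In each case $R=0$, the group $H_0$ is connected up to centre, and (2.2) holds.

**Determining $S$.** For the orbit $A_1$ with $H=G_\iota^\circ$, the module $V=\mathfrak g_1\oplus S$ is a module of the simple group $H'=H$. It is described by (C1), (A2), (D2) and Table 1, for $F_4$, $E_6$, $E_7$ and $E_8$ respectively.

For $D_4$ in $E_6$, $D_4$ in $E_7$ and $A_3$ in $E_7$, apply (A4), (A3) and (D5) respectively.

For $2A_1$ in $E_7$, the factor $\mathrm{SL}_2$ of $H$ centralizes $H_0^\circ$, and the modules of $\mathrm{Spin}_9$ fail the size test. So $S=0$. In every remaining case, $K$ has no module on the list that passes the size test and is not bad. So again $S=0$.

Together with §2.5 this proves Table 7. By Lemma 2.4, every type we have kept is realized. This completes the proof of Theorem 1.2. ∎

## 6. Tables

Groups are given up to isogeny and central tori. Some types are repeated in small rank. A star marks the ten types that are missing from [TWZ].

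**Table 4. Type $A$.**

| $\iota$ | $H$ | $S$ |
|---|---|---|
| $(1^n)$ | $\mathrm{GL}_n$ | $S'$ or $T(\mathrm{std})\oplus S'$, where $S'$ is $0$, $T(\mathrm{std})$, $T(\Lambda^2)$, or $\Lambda^3$ ($n=6$) |
| $(1^{a+b})$, $2\le a\le b$ | $\mathrm{GL}_a\times\mathrm{GL}_b$ | $0$, $T(\mathbb C^a)$, $T(\mathbb C^b)$; $\Lambda^3$ for $(a,b)=(2,6)$ |
| $(1^{2m})$ | $\mathrm{Sp}_{2m}$ | $0$, $T(\mathrm{std})$ |
| $(p,1^m)$, $p\ge1$ | $\mathrm{GL}_m$ | $0$, $T(\mathrm{std})$, $T(\Lambda^2)$; $\Lambda^3$ for $m=6$ |
| $(p,1^{2m})$, $p\ge1$ | $\mathrm{Sp}_{2m}$ | $0$ |
| $(2^a)$ | $\mathrm{GL}_a$ | $0$, $T(\mathrm{std})$ |
| $(2^a,1)$ | $\mathrm{GL}_a$ | $0$ |
| $(2^2,1^b)$, $b\ge2$ | $\mathrm{GL}_2\times\mathrm{GL}_b$ | $0$ |
| $(3^2)$ | $\mathrm{GL}_2$ | $0$ |

**Table 5. Type $C_n$, $n\ge2$.**

| $\iota$ | $H$ | $S$ |
|---|---|---|
| $(1^{2n})$ | $\mathrm{Sp}_{2n}$ | $0$, $T(\mathrm{std})$, $T(\mathrm{std})^{\oplus2}$; $\Lambda^3_0\oplus\mathrm{std}$ for $n=3$ |
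| $(1^{2n})$ | $\mathrm{Sp}_{2a}\times\mathrm{Sp}_{2b}$, $a+b=n$, $a\le b$ | $0$, $T(\mathbb C^{2a})$, $T(\mathbb C^{2b})$; for $a=1$ also $T(\mathbb C^2)^{\oplus2}$, $T(\mathbb C^2)\oplus T(\mathbb C^{2b})$ |
| $(1^{2n})$ | $\mathrm{GL}_1\times\mathrm{Sp}_{2n-2}$ | $0$ |
| $(2k,1^{2m})$, $m\ge0$ | $\mathrm{Sp}_{2m}$ | $\mathbb C^{2m}$; $\Lambda^3_0$ for $m=3$ |
| $(2^2,1^{2m})$ | $\mathrm{SO}_2\times\mathrm{Sp}_{2m}$ | $0$ |
| $(3^2,1^{2m})$ | $\mathrm{Sp}_2\times\mathrm{Sp}_{2m}$ | $0$, $T(\mathbb C^2)$, $T(\mathbb C^{2m})$ |
| $(5^2,1^{2m})$ | $\mathrm{Sp}_2\times\mathrm{Sp}_{2m}$ | $0$ |
| $(3^4)$ | $\mathrm{Sp}_4$ | $0$ |

**Table 6. Types $B$ and $D$: $G=\mathrm{SO}_N$, $N\ge7$.** Here $q$ is odd.

| $\iota$ | $H$ | $S$ |
|---|---|---|
| $(1^N)$ | $\mathrm{SO}_N$ | $0$; $\Theta_N$ ($N\le13$); $T(\mathbb C^N)$ ($N$ even); $T(\mathbb C^N)\oplus\Theta_N$ ($N=8,12$); $\Theta_{12}^+\oplus\Theta_{12}^-$ |
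| $(1^N)$, $N$ even | $\mathrm{SO}_{N-2}\times\mathrm{SO}_2$ | $0$; $\Theta_{N-2}$ ($N=8,10,14$) |
| $(1^{2m})$ | $\mathrm{GL}_m$ | $0$, $T(\mathrm{std})$ |
| $(1^7)$; $(1^{10})$ | $G_2$; $\mathrm{Spin}_7\times\mathrm{SO}_2$ | $0$ |
| $(q,1^n)$, $q\ge1$ | $\mathrm{SO}_n$ | $0$; $\Theta_n$ ($3\le n\le13$, $n\ne9$); $\Theta_n^{\oplus2}$ ($n=4,6$); $\Theta_4^+\oplus\Theta_4^-$ |
| $(q,1^n)$, $q\ge1$ | $\mathrm{GL}_{n/2}$ ($n$ even), $G_2$ ($n=7$), $\mathrm{Spin}_7$ ($n=8$) | $0$ |
| $(2^2,1^n)$, $n$ odd | $\mathrm{Sp}_2\times\mathrm{SO}_n$ | $\mathbb C^2$ |
| $(2^2,1^n)$, $n$ even | $\mathrm{Sp}_2\times\mathrm{SO}_n$ | $0$; $T(\mathbb C^2)$; $\Theta_n$ ($n\le12$); $T(\mathbb C^2)\oplus\Theta_n$ ($n=4,6,8,12$); $\mathbb C^2\otimes\Sigma_8$ ★ ($n=8$) |
| $(2^2,1^8)$ | $\mathrm{Sp}_2\times\mathrm{Spin}_7$ | $0$, $T(\mathbb C^2)$ |
| $(4^2,1^n)$, $n\ge2$ even | $\mathrm{Sp}_2\times\mathrm{SO}_n$ | $0$; $\Theta_n$ ($n=4,6,8,12$) |
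| $(4^2,1^8)$ | $\mathrm{Sp}_2\times\mathrm{Spin}_7$ | $0$ |
| $(2^4,1^n)$, $n\ge4$ even | $\mathrm{Sp}_4\times\mathrm{SO}_n$ | $0$ |
| $(2^{2a})$ | $\mathrm{Sp}_{2a}$ | $0$, $T(\mathrm{std})$ |
| $(2^{2a},1)$ | $\mathrm{Sp}_{2a}$ | $\mathrm{std}$ |
| $(2^{2a},1^2)$; $(q,2^{2a})$, $q\ge3$ | $\mathrm{Sp}_{2a}$ | $0$ |
| $(6^2)$ | $\mathrm{Sp}_2$ | $0$ |

**Table 7. Exceptional types.** Each group also has the regular orbit, with $K=1$ and $S=0$.

| $G$ | $(\iota,K)$ with $S=0$ only | Other $(\iota,K)$, with all possible $S$ |
|---|---|---|
| $G_2$ | $(0,G_2)$ | $(0,\mathrm{SL}_3)$: $0$, $T(\mathbb C^3)$ ★. $(\tilde A_1,\mathrm{SL}_2)$: $\mathbb C^2$. |
| $F_4$ | $(0,F_4)$, $(0,\mathrm{Spin}_9)$, $(\tilde A_1,\mathrm{SL}_4)$, $(\tilde A_2,G_2)$, $(C_3,\mathrm{SL}_2)$ | $(A_1,\mathrm{Sp}_6)$: $\mathbb C^6$. |
| $E_6$ | $(0,F_4)$, $(0,\mathrm{Spin}_{10})$, $(2A_1,\mathrm{Spin}_7)$, $(2A_2,G_2)$, $(A_3,\mathrm{Sp}_4)$ | $(0,E_6)$: $0$, $T(27)$. $(A_1,\mathrm{SL}_6)$: $0$, $T(\mathbb C^6)$. $(D_4,\mathrm{SL}_3)$: $0$, $T(\mathbb C^3)$. |
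| $E_7$ | $(0,E_6)$, $(A_1,\mathrm{Spin}_{11})$ ★, $(2A_1,\mathrm{Spin}_9\times\mathrm{SL}_2)$ ★, $((3A_1)'',F_4)$, $((A_5)'',G_2)$, $(E_6,\mathrm{SL}_2)$ | $(0,E_7)$: $0$, $56$. $(A_1,\mathrm{Spin}_{12})$: $0$, $\Sigma_{12}^-$ ★, $T(\mathbb C^{12})$ ★. $(A_3,\mathrm{Spin}_7\times\mathrm{SL}_2)$: $0$ ★, $T(\mathbb C^2)$ ★. $(D_4,\mathrm{Sp}_6)$: $0$, $T(\mathbb C^6)$. |
| $E_8$ | $(0,E_8)$, $(A_1,E_7)$, $(2A_1,\mathrm{Spin}_{13})$ ★, $(A_3,\mathrm{Spin}_{11})$ ★, $(D_4,F_4)$, $(E_6,G_2)$ | none |

## References

[BSV] D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, *Relative Langlands duality*, arXiv:2409.04677.

[Ca] R. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

[FU] M. Finkelberg, I. Ukraintsev, *Hyperspherical equivariant slices and basic classical Lie superalgebras*, arXiv:2211.16007.

[GW] W. T. Gan, B. Wang Peng Jun, *Generalised Whittaker models as instances of relative Langlands duality*, arXiv:2309.08874.

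[Ka] V. Kac, *Some remarks on nilpotent orbits*, J. Algebra 64 (1980).

[K1] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. 99 (1990).

[K2] F. Knop, *Classification of multiplicity free symplectic representations*, J. Algebra 301 (2006).

[K3] F. Knop, *Invariant functions on symplectic representations*, J. Algebra 313 (2007).

[KVS] F. Knop, B. Van Steirteghem, *Classification of smooth affine spherical varieties*, Transform. Groups 11 (2006).

[Kr] M. Krämer, *Sphärische Untergruppen in kompakten zusammenhängenden Liegruppen*, Compositio Math. 38 (1979).

[LT] R. Lawther, D. Testerman, *Centres of centralizers of unipotent elements in simple algebraic groups*, Mem. Amer. Math. Soc. 210 (2011).

[Lo] I. Losev, *Coisotropic representations of reductive groups*, Trans. Moscow Math. Soc. 66 (2005).

[L1] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[L2] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

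[TWZ] G. Tang, C. Wan, L. Zhang, *Anomaly-free hyperspherical Hamiltonian spaces for simple reductive groups*, arXiv:2602.12637.
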